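\documentclass[11pt]{article}

\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\IE}{{\mathbb E}}
\newcommand{\Po}{{\mathtt P}_{\omega}}
\newcommand{\Eo}{{\mathtt E}_{\omega}}
\newcommand{\Zc}{{\mathcal Z}}
\newcommand{\Bad}{{\mathsf{Bad}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qed}{\hfill$\Box$\par\medskip}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\title{A short proof of the conditional quenched CLT\\
for random walks among random conductances on $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gallesco, Gantert, Popov and Vachkovskaia proved that the random walk among stationary,
ergodic, uniformly elliptic conductances on $\Z^d$, conditioned to stay in a half-space,
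converges in almost every environment to a linear image of a Brownian meander coupled with
an independent $(d-1)$-dimensional Brownian motion. We give a short proof of this theorem.
It rests on one inequality, a doubling property of the survival probability, which we obtain
by looking at the time that maximizes a weighted survival probability.
\\[.3cm] \textbf{Keywords:} random conductance model, Brownian meander, survival probability,
doubling property
\\[.3cm] \textbf{AMS 2000 subject classifications:} 60F17, 60J10, 60K37
\end{abstract}

\section{Introduction and results}
\label{s_intro}

This paper is about the random walk among random conductances, conditioned to keep its first
coordinate positive. Without conditioning, the walk satisfies a quenched functional CLT under
very general assumptions; see \cite{SS} and the survey \cite{Bis}. For sums of i.i.d.\
variables, conditioning on positivity is known to produce the Brownian meander in the limit
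\cite{Igle,Bol}. The same was shown for random conductances by Gallesco and Popov \cite{GP2}
in dimension one, using criteria of Durrett \cite{Dur}, and by Gallesco, Gantert, Popov and
Vachkovskaia \cite{GGPV} in dimension $d\geq2$.

The difficulty is that the conditioning event has vanishing probability, and that the walk
starts on the boundary, where the CLT gives no information. The proof in \cite{GGPV}, which is
the only one we know for $d\geq 2$, has four parts. Two multiscale arguments control when and
where the conditioned walk first reaches height $\eps\sqrt n$. A CLT that is uniform in the
starting point is established. The finite-dimensional distributions are computed by induction.
Finally, tightness is proved by a separate argument. Our aim is to prove the same theorem
without the multiscale arguments, the uniform CLT or the finite-dimensional computations.

Let us fix the setting. Let $d\geq2$. Each nearest-neighbor edge $\{x,y\}$ of $\Z^d$ carries a
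conductance $\omega_{x,y}=\omega_{y,x}$. The law $\IP$ of the environment $\omega$ is stationary
and ergodic under the shifts $(\theta_x,x\in\Z^d)$, and $\IE$ is the corresponding expectation.
We work under the following assumption.

\medskip\noindent
\textbf{Condition~UE}. For some $\kappa>0$, all conductances lie in $(\kappa,\kappa^{-1})$,
$\IP$-a.s.
\medskip

Given $\omega$, the walk $X=(X_1,\dots,X_d)$ jumps from $x$ to a neighbor $y$ with probability
$\omega_{x,y}/\sum_{z\sim x}\omega_{x,z}$. We write $\Po^x$ and $\Eo^x$ for its law and
expectation when $X(0)=x$, and omit $x$ when $x=0$. Let $Z^n$ be the polygonal interpolation of
$k/n\mapsto n^{-1/2}X(k)$. It is an element of $C[0,1]$, the space of continuous $\R^d$-valued
paths with the supremum norm $\|\cdot\|_\infty$.

The quenched CLT (see \cite{Bis}) states that there is a deterministic positive definite
matrix $\Sigma$ such that, $\IP$-a.s., $Z^n$ converges in law under $\Po$ to a Brownian motion
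with covariance $\Sigma$. Let $D$ be any matrix such that $D\Sigma D^{T}=I$, the hyperplane
$\{x_1=0\}$ is invariant under $D$, and $D\mathbf e_1\cdot\mathbf e_1>0$. The inverse of the
lower triangular Cholesky factor of $\Sigma$ is one such matrix. Then $(Dx)_1$ is a fixed
positive multiple of $x_1$, and $\Zc^n:=DZ^n$ converges in law to the standard $d$-dimensional
Brownian motion $W$. Set
\[
\Lambda_n=\{X_1(k)>0\text{ for }k=1,\dots,n\},\qquad
\mu^n_\omega=\Po[\Zc^n\in\cdot\mid\Lambda_n].
\]
Let $M_0=P_{W^+}\otimes P_{W^{(d-1)}}$ be the law on $C[0,1]$ of the process whose first
coordinate is a Brownian meander and whose other coordinates form an independent standard
Brownian motion. The result to be proved is Theorem~1.1 of \cite{GGPV}:

\begin{theo}
\label{Theocond}
Assume Condition~UE. For $\IP$-almost every $\omega$, the measures $\mu^n_\omega$ converge weakly
on $C[0,1]$ to $M_0$ as $n\to\infty$.
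\end{theo}

Like \cite{GGPV}, we take as known the quenched CLT and Delmotte's heat kernel bounds, which are
recalled in Section~\ref{s_aux}. Of the meander we use only the following classical description.
For $z\in\R^d$ with $z_1>0$, let $M_z$ be the law of $z+W$ conditioned to have positive first
coordinate on $[0,1]$. Then
\begin{equation}
\label{DIM}
M_z\to M_0\quad\text{weakly, as }z\to0\text{ with }z_1>0.
\end{equation}
For the first coordinate this is Theorem~2.1 of Durrett, Iglehart and Miller \cite{DIM}. The other
coordinates are independent of the conditioning.

The idea of the proof is as follows. We show that
$\Po[\Lambda_m]\leq C(n/m)^a\,\Po[\Lambda_n]$ for $m\leq n$. Thus the conditioning increases the
probability of anything that happens after time $m$ by a factor of at most $C(n/m)^a$. Tightness
then follows from Kolmogorov's criterion. Also, the conditioned walk at time $\eps n$ gives mass
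$O(n^{-d/2})$ to each site. It is therefore enough to know the CLT from \emph{most} starting
points, and this comes from the ergodic theorem.

Several of the ideas have precedents. Restarting the walk at a small macroscopic time and
appealing to a limit like \eqref{DIM} is the scheme of Shimura \cite{Shi} for i.i.d.\ walks in
planar cones. In that setting, Garbit \cite{Gar} showed that doubling of the survival probability
is the decisive condition, and used it as in \eqref{transfer} below to keep the limit off the
boundary. Choosing a scale that maximizes a power-weighted quantity is a device from the proofs
of backward Harnack inequalities, cf.\ \cite{FSY}. Lemma~\ref{Lem1} is a standard chaining bound,
and a version of it appears in \cite{GGPV}. Counting good starting points with the ergodic
theorem is the first step towards the uniform CLTs of \cite{GP,GGPV}. What we add is the short
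derivation of doubling in Lemma~\ref{Lem2}, and the observation that doubling gives tightness and
makes uniformity in the CLT unnecessary.

Section~\ref{s_aux} contains the doubling inequality, Section~\ref{s_most} the CLT from most
starting points, and Section~\ref{s_proof} the proof of Theorem~\ref{Theocond}.

The constants $C_1,C_2,\dots$ are positive, depend only on $d$ and $\kappa$ unless otherwise
indicated, and keep their values throughout. The constants $\gamma,\gamma_1,\dots$ are local to
each proof. We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_1$ for the $\ell^1$-norm, and
$\nu(F)$ for $\int F\,d\nu$.

\section{Auxiliary results}
\label{s_aux}

In this section $\omega$ is any environment with all conductances in $(\kappa,\kappa^{-1})$.
Theorem~1.7 of Delmotte \cite{Del}, applied to the two-step chain because the walk is periodic,
gives the Gaussian bounds
\begin{align}
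\label{HK1}
\Po^x[X(m)=y]&\leq C_1m^{-d/2}\exp\{-C_2\|x-y\|_1^2/m\},\\
\label{HK2}
\Po^x[X(m)=y]&\geq C_3m^{-d/2}\exp\{-C_4\|x-y\|_1^2/m\}
\end{align}
for $m\geq1$. The first holds for all $x,y\in\Z^d$. The second holds when $\|x-y\|_1$ is at most
$m$ and has the parity of $m$. Summing \eqref{HK1} over $y$, we get for all $x\in\Z^d$, $i\in\Z$,
$m\geq1$ and $p\geq1$
\begin{align}
\label{slab}
\Po^x[X_1(m)=i]&\leq C_5m^{-1/2},\\
\label{moment}
\Eo^x\|X(m)-x\|^p&\leq C_6(p)\,m^{p/2}.
\end{align}
Moreover, there is $\rho=\rho(d,\kappa)>0$ such that for all $x\in\Z^d$ and $m\geq1$
\begin{equation}
\label{up}
\Po^x[X_1(m)\geq x_1+\sqrt m\,]\geq2\rho.
\end{equation}
For large $m$, sum \eqref{HK2} over the sites $y$ of the right parity with $y_1\geq x_1+\sqrt m$
and $\|y-x\|_1\leq2\sqrt m$; their number is of order $m^{d/2}$. For the finitely many other $m$,
let the walk take $m$ steps in direction $\mathbf e_1$.

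We start with a crude lower bound on the probability of survival.

\begin{lm}
\label{Lem1}
There exist $a=a(d,\kappa)\geq2$ and $C_7$ such that $\Po^x[\Lambda_n]\geq C_7(r^2/n)^a$ whenever
$0<r\leq\min(x_1,\sqrt n)$.
\end{lm}
\textit{Proof.}
Fix $\lambda\in(0,1]$ with $2C_6(2)\lambda^2\leq\rho$. For a site $y$ at height $h:=y_1\geq1$, put
$m=\lceil\lambda^2h^2\rceil$. We claim that
\begin{equation}
\label{stage}
\Po^y[\Lambda_m,\ X_1(m)\geq h+\sqrt m\,]\geq\rho.
\end{equation}
If $m=1$, this follows directly from \eqref{up}. If $m\geq2$, then $m\leq2\lambda^2h^2$. On
$\Lambda_m^c$ the walk hits $\{x_1=0\}$ by time $m$. The strong Markov property at the hitting
time, Chebyshev's inequality and \eqref{moment} give
\[
\Po^y[\Lambda_m^c,\ X_1(m)\geq h]\leq\sup_{z\in\Z^d,\,k\leq m}\Po^z[\|X(k)-z\|\geq h]
\leq\frac{C_6(2)m}{h^2}\leq\rho.
\]
Subtracting this from \eqref{up} proves \eqref{stage}.

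Call the event in \eqref{stage} a successful stage. It lasts at least $\lambda^2h^2$ steps and
multiplies the height by at least $1+\lambda$. Starting from $x$, the walk performs $j+1$
successful stages in a row with probability at least $\rho^{j+1}$. The last of them alone takes
at least $\lambda^2(1+\lambda)^{2j}r^2$ steps, which is at least $n$ for
\[
j=\Big\lceil\frac{\ln(n/(\lambda^2r^2))}{2\ln(1+\lambda)}\Big\rceil.
\]
Hence $\Po^x[\Lambda_n]\geq\rho^{j+1}\geq\rho^2(\lambda^2r^2/n)^a$ for any
$a\geq\ln(1/\rho)/(2\ln(1+\lambda))$.
\qed

The next lemma is the doubling inequality. Write $u_n=\Po[\Lambda_n]$, which is positive by
ellipticity.

\begin{lm}
\label{Lem2}
There exists $C_8$ such that $u_m\leq C_8(n/m)^au_n$ for all $1\leq m\leq n$.
\end{lm}
\textit{Proof.}
Let $k$ maximize $j^au_j$ over $j\in\{1,\dots,n\}$. Then $u_{\lceil k/2\rceil}\leq2^au_k$. Fix
$\gamma\in(0,1)$ with $2^a\sqrt3\,C_5\gamma\leq1/2$. If $k\geq2$, then
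$\lfloor k/2\rfloor\geq k/3$, and the Markov property at time $\lceil k/2\rceil$ together with
\eqref{slab} gives
\[
\Po[\Lambda_k,\ X_1(k)\leq\gamma\sqrt k\,]
\leq u_{\lceil k/2\rceil}\cdot\gamma\sqrt k\cdot C_5\lfloor k/2\rfloor^{-1/2}\leq\frac{u_k}{2}.
\]
If $k=1$, the left-hand side is zero. In both cases
$\Po[\Lambda_k,\ X_1(k)>\gamma\sqrt k\,]\geq u_k/2$. The Markov property at time $k$ and
Lemma~\ref{Lem1} with $r=\gamma\sqrt k$ now yield
\[
u_n\geq\frac{u_k}{2}\,C_7\Big(\frac{\gamma^2k}{n}\Big)^a.
\]
Since $k^au_k\geq m^au_m$, the lemma holds with $C_8=2C_7^{-1}\gamma^{-2a}$.
\qed

We shall use Lemma~\ref{Lem2} in the following form. Let $G\geq0$ be a measurable function of the
trajectory and let $1\leq m\leq n$. Since $\Lambda_n\subset\Lambda_m$, the Markov property at time
$m$ gives
\begin{equation}
\label{transfer}
\Eo[G(X(m+\cdot))\mid\Lambda_n]\leq\frac{u_m}{u_n}\sup_x\Eo^x[G(X)]
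\leq C_8\Big(\frac nm\Big)^a\sup_x\Eo^x[G(X)].
\end{equation}

\section{The CLT from most starting points}
\label{s_most}

For a bounded continuous function $F:C[0,1]\to\R$ and a site $x$ with $x_1>0$, define
\[
\varphi_n(x)=\Eo^x[F(\Zc^n)\mid\Lambda_n].
\]
Note that $\Zc^n(0)=Dx/\sqrt n$ under $\Po^x$.

\begin{prop}
\label{propmost}
The following holds $\IP$-a.s. For every bounded continuous $F$ and every $\eta>0$ there is
$\delta>0$ such that the set
\[
\Bad_n=\{x\in\Z^d:\ x_1>0,\ \|x\|\leq\delta\sqrt n,\ |\varphi_n(x)-M_0(F)|>\eta\}
\]
has $o(n^{d/2})$ elements as $n\to\infty$.
\end{prop}
\textit{Proof.}
Let $\Delta_n(\omega)\in[0,1]$ be the Prokhorov distance between the law of $\Zc^n$ under $\Po$
and the law of $W$. The quenched CLT says that $\Delta_n\to0$, $\IP$-a.s. Put
\[
B_n=[-\sqrt n,\sqrt n\,]^d\cap\Z^d,\qquad
\alpha_n=\frac1{|B_n|}\sum_{x\in B_n}\Delta_n(\theta_x\omega).
\]
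For each $N$, the ergodic theorem applied to $\sup_{k\geq N}\Delta_k$ shows that
$\limsup_n\alpha_n\leq\IE[\sup_{k\geq N}\Delta_k]$, $\IP$-a.s. Letting $N\to\infty$, we obtain
$\alpha_n\to0$, $\IP$-a.s. Fix an environment for which this holds.

By \eqref{DIM}, we can choose $\delta\in(0,1]$ so that
\begin{equation}
\label{choice}
|M_{Dz}(F)-M_0(F)|<\eta\qquad\text{whenever }z_1>0\text{ and }\|z\|\leq\delta.
\end{equation}
Then $\Bad_n\subset B_n$. Suppose that, for some $\gamma>0$, we have $|\Bad_n|>2\gamma|B_n|$ along
a subsequence. At most $\gamma|B_n|$ sites of $B_n$ satisfy $0<x_1\leq\gamma\sqrt n$, and at most
$\gamma|B_n|$ satisfy $\Delta_n(\theta_x\omega)>\alpha_n/\gamma$. So there are sites
$x^n\in\Bad_n$ with neither property. Along a further subsequence, $x^n/\sqrt n\to z$, where
$z_1\geq\gamma$ and $\|z\|\leq\delta$.

Since $\Delta_n(\theta_{x^n}\omega)\to0$, the law of $\Zc^n$ under $\Po^{x^n}$ converges to that of
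$Dz+W$. Under $\Po^{x^n}$, the event $\Lambda_n$ is $\{\min_{t\leq1}\Zc^n_1(t)>0\}$. For $Dz+W$,
the minimum of the first coordinate is positive with positive probability and is almost surely
nonzero. The continuous mapping theorem therefore gives $\varphi_n(x^n)\to M_{Dz}(F)$. Since
$x^n\in\Bad_n$, this contradicts \eqref{choice}.
\qed

\section{Proof of Theorem~\ref{Theocond}}
\label{s_proof}

Fix an environment with all conductances in $(\kappa,\kappa^{-1})$ for which the conclusion of
Proposition~\ref{propmost} holds. It suffices to show that $\mu^n_\omega(F)\to M_0(F)$ for every
$1$-Lipschitz function $F$ with $|F|\leq1$. Fix such an $F$ and $\eta>0$, and take $\delta$ from
Proposition~\ref{propmost}. We first study the path with an initial piece removed. In
Section~\ref{s_tight} we prove tightness, which shows that this piece is negligible.

\subsection{The path after time $\eps n$}

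For $s\in[0,1)$ and $w\in C[0,1]$, let
\[
(S_sw)(t)=(1-s)^{-1/2}\,w(s+(1-s)t),\qquad 0\leq t\leq1.
\]
Fix $\eps\in(0,1/2)$, and put $m=\lfloor\eps n\rfloor$ and $l=n-m$. Then $S_{m/n}\Zc^n$ is the path
$\Zc^l$ built from the shifted walk $X(m+\cdot)$. By the Markov property at time $m$,
\begin{equation}
\label{markov}
\Eo[F(S_{m/n}\Zc^n)\mid\Lambda_n]=\Eo[\varphi_l(X(m))\mid\Lambda_n].
\end{equation}
Apply \eqref{transfer} at time $\lceil m/2\rceil$, and then \eqref{HK1}. For large $n$ and all $x$,
this gives
\[
\Po[X(m)=x\mid\Lambda_n]\leq C_8\Big(\frac{2n}{m}\Big)^aC_1\lfloor m/2\rfloor^{-d/2}
\leq\gamma(\eps)\,n^{-d/2}.
\]
As $|\Bad_l|=o(n^{d/2})$, it follows that $\Po[X(m)\in\Bad_l\mid\Lambda_n]\to0$. If $x_1>0$,
$\|x\|\leq\delta\sqrt l$ and $x\notin\Bad_l$, then $|\varphi_l(x)-M_0(F)|\leq\eta$. So
\eqref{markov} implies
\begin{equation}
\label{tail}
\limsup_{n\to\infty}\big|\Eo[F(S_{m/n}\Zc^n)\mid\Lambda_n]-M_0(F)\big|
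\leq\eta+2\limsup_{n\to\infty}\Po[\|X(m)\|>\delta\sqrt l\mid\Lambda_n].
\end{equation}

\subsection{Tightness and conclusion}
\label{s_tight}

\begin{prop}
\label{proptight}
The sequence $(\mu^n_\omega)_{n\geq1}$ is tight.
\end{prop}
\textit{Proof.}
Let $p=4a$, and write $N(\xi)=\Eo[\|\xi\|^p\mid\Lambda_n]^{1/p}$. For integers
$1\leq j<k\leq\min(2j,n)$, the bounds \eqref{transfer} and \eqref{moment} give
\[
N(X(k)-X(j))^p\leq C_8\Big(\frac nj\Big)^aC_6(p)(k-j)^{2a}\leq C_8C_6(p)\,n^a(k-j)^a,
\]
because $k-j\leq j$. That is, $N(X(k)-X(j))\leq\gamma_1(n(k-j))^{1/4}$. Cutting $[1,k]$ at the
powers of~$2$, we deduce that for $1\leq k\leq n$
\[
N(X(k))\leq1+\gamma_1\sum_{i\geq0:\,2^i<k}(2^in)^{1/4}\leq\gamma_2(nk)^{1/4}.
\]
If $0\leq2j<k\leq n$, then $k\leq2(k-j)$, so
$N(X(k)-X(j))\leq N(X(k))+N(X(j))\leq2\gamma_2(2n(k-j))^{1/4}$. We have thus shown that
\[
N(Z^n(t)-Z^n(s))\leq\gamma_3|t-s|^{1/4}
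\]
whenever $s,t\in[0,1]$ are multiples of $1/n$. Within one interpolation interval,
$\|Z^n(t)-Z^n(s)\|=\sqrt n\,|t-s|\leq|t-s|^{1/4}$. Hence, for all $n$ and all $s,t\in[0,1]$,
\[
\Eo[\|\Zc^n(t)-\Zc^n(s)\|^{4a}\mid\Lambda_n]\leq\gamma_4|t-s|^a.
\]
Since $a>1$ and $\Zc^n(0)=0$, this is Kolmogorov's tightness criterion
(\cite{RY}, Chapter~XIII, Theorem~1.8).
\qed

To finish, choose a compact set $K\subset C[0,1]$ with $\mu^n_\omega(K)\geq1-\eta$ for all $n$. The
paths in $K$ are uniformly bounded and equicontinuous. So we can choose $\eps\in(0,1/2)$ such that
\[
\|S_sw-w\|_\infty\leq\min\big(\eta,\ \delta/\|D^{-1}\|\big)
\qquad\text{for all }w\in K\text{ and }s\leq\eps,
\]
where $\|D^{-1}\|$ is the operator norm. On the event $\{\Zc^n\in K\}$ we then have, since
$\Zc^n(0)=0$,
\[
|F(S_{m/n}\Zc^n)-F(\Zc^n)|\leq\eta
\qquad\text{and}\qquad
\frac{\|X(m)\|}{\sqrt l}=\|D^{-1}(S_{m/n}\Zc^n)(0)\|\leq\delta.
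\]
The first inequality shows that
$|\mu^n_\omega(F)-\Eo[F(S_{m/n}\Zc^n)\mid\Lambda_n]|\leq3\eta$. The second shows that the
right-hand side of \eqref{tail} is at most $3\eta$. Therefore
\[
\limsup_{n\to\infty}|\mu^n_\omega(F)-M_0(F)|\leq6\eta.
\]
As $\eta>0$ was arbitrary, Theorem~\ref{Theocond} follows.
\qed

\end{document}
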